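\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\begin{document}
\title{Painlev\'e Classification Of Second Degree Equations Of Arbitrary Order Without The Assumption Of Polar Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ordinary differential equations of arbitrary order whose right-hand side is quadratic in the unknown function and its derivatives have been classified under the assumption that all movable singularities are poles. We remove this assumption. An equation with the Painlev\'e property either has only movable poles, and belongs to one of the seven known classes, or has odd order $n$ and is a transform of one explicit equation $C_n$. The equation $C_3$ is Chazy's equation with a movable natural boundary. This completes the classification in every even order, and in every order if the movable singularities are isolated. Whether $C_n$ has the Painlev\'e property for $n\geq5$ is left open. The main new step controls the negative resonances by counting the sign changes of a polynomial attached to the equation.
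\end{abstract}

\section*{Introduction}

The polynomial equations $w^{(n)}=P(w^{(n-1)},\dots,w,z)$ with the Painlev\'e property were listed by Painlev\'e and Gambier for $n=2$ \cite{ince}, by Chazy and Cosgrove for $n=3$ \cite{chazy,cosChazy}, and by Cosgrove for $n=4$ \cite{cosP2,cosP1}. For unrestricted $n$, Sobolevsky \cite{sob} studied the equations of second degree,
\begin{equation}\label{main}
w^{(n)}=\sum_{j,k=0}^{n-1}a_{jk}(z)w^{(j)}w^{(k)}+\sum_{j=0}^{n-1}b_j(z)w^{(j)}+c(z),\qquad n\geq2 .
\end{equation}
Here the coefficients are holomorphic in a domain $U$, and the $a_{jk}=a_{kj}$ are not all zero. He showed that those whose movable singularities are all poles form seven classes, and that for $n\geq6$ they are linearizable.

The assumption on poles is essential to that proof, since it forces all resonances except $-1$ to be positive. It is also a real restriction, since it excludes Chazy's equation $y'''=2yy''-3y'^2$. Negative resonances are the main difficulty of the subject. There are tests that use them for an individual equation \cite{cfp,mc}, and they cannot be avoided when $n>3$ and the leading terms have degree above two \cite{sobNeg}. We know of no earlier classification of (\ref{main}) in arbitrary order that allows them.

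Singularities need not be isolated, so we state the classical absence of movable branching \cite{ince,conte} in terms of closed paths.

\begin{definition}
Equation (\ref{main}) has the Painlev\'e property if there is a discrete set $S\subset U$ such that, in every simply connected domain $V\subset U\setminus S$, a solution that can be continued along a closed path always returns to its initial germ. It has the strong Painlev\'e property if, moreover, every germ of a solution in $V$ extends meromorphically to $V$.
\end{definition}

For odd $n\geq3$ let $C_n$ be the equation
\begin{equation}\label{Cn}
w^{(n)}+\frac{n+1}{2}\sum_{j=0}^{n-1}(-1)^j\binom nj\binom n{j+1}w^{(j)}w^{(n-1-j)}=0 .
\end{equation}
Thus $C_3$ is Chazy's equation for $y=-6w$, and $C_5$ is
$$w^{(5)}+30\bigl(ww^{(4)}-10w'w'''+10w''^2\bigr)=0 .$$
These expressions are not new. They turn the Eisenstein series $E_2$, suitably scaled, into modular forms \cite[Proposition 5.3.27]{cs}. Higher-order analogues of Chazy's equation have also been studied by Martynov and his coauthors \cite{vm,zcm}.

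Our main result, Theorem \ref{thMain}, is that \emph{an equation (\ref{main}) with the Painlev\'e property either has the strong Painlev\'e property or is transformed into $C_n$ by a change of variables.} Sections 1--6 determine the leading terms, and Section 7 treats the remaining terms. Throughout, $(s)_k=s(s-1)\cdots(s-k+1)$.

\section{First necessary conditions}

Assume that (\ref{main}) has the Painlev\'e property. Put $m=\max\{j+k:a_{jk}\not\equiv0\}$, and let $B=n-m$ be the Bureau number, not yet known to be positive. The term $w^{(n)}$ and the quadratic terms with $j+k=m$ are called leading. Add to $S$ the zeros of all coefficients that are not identically zero, and fix $z_0\in U\setminus S$. The substitution $z=z_0+\alpha Z$, $w=\alpha^{-B}W$ gives
\begin{equation}\label{scaled}
W^{(n)}=\sum\alpha^{m-j-k}a_{jk}W^{(j)}W^{(k)}+\sum\alpha^{n-j}b_jW^{(j)}+\alpha^{2n-m}c,
\end{equation}
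with coefficients evaluated at $z_0+\alpha Z$. At $\alpha=0$ this is the \emph{reduced equation}. We use Painlev\'e's small parameter method in the following form (compare \cite{cfp}).

\begin{lemma}\label{test}
Let $W_0$ be a solution of the reduced equation that continues along a closed path $\Gamma$. Suppose that a polynomial in $\alpha$ and finitely many other parameters has germs of functions of $Z$ as coefficients, has constant term $W_0$, and satisfies (\ref{scaled}) up to terms of degree greater than $d$. Then its coefficients of degree at most $d$ return to their initial germs along $\Gamma$.
\end{lemma}

\begin{proof}
The exact solution with the same Cauchy data has the same expansion up to degree $d$. For small values of the parameters it continues along $\Gamma$ and depends holomorphically on them. For small $\alpha\neq0$ the path $z_0+\alpha\Gamma$ lies in a disc in $U\setminus S$, so this solution returns to its initial germ. Hence so do its Taylor coefficients in the parameters.
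\end{proof}

In particular, the solutions of the reduced equation and of its variational equations are single-valued. Also, in an expansion about a solution $CZ^{-B}$ each coefficient satisfies an inhomogeneous Euler equation, and a resonant term on the right would produce a logarithm. So such terms never occur.

Let $W^{(\ell)}$ be the lowest derivative in the reduced equation. Put $v=W^{(\ell)}$ and write $z$ again for $Z$. We obtain an equation with single-valued solutions,
\begin{equation}\label{red}
v^{(N)}=Q(v,v),\qquad Q(f,g)=\sum_{k=0}^Ma_kf^{(k)}g^{(M-k)},\qquad a_k=a_{M-k},\quad a_0\neq0 .
\end{equation}
Here $N=n-\ell$, $M=m-2\ell$, and $p:=N-M=B+\ell\geq1$. Define the symmetric polynomial $q$ by
$$Q(z^s,z^t)=q(s,t)z^{s+t-M},\qquad q(s,t)=\sum_ka_k(s)_k(t)_{M-k}.$$
The next lemma is due to Sobolevskii \cite{sob06}. We include a short proof.

\begin{lemma}\label{balance}
$q(-p,-p)\neq0$.
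\end{lemma}

\begin{proof}
Suppose that $q(-p,-p)=0$. Put $z=e^t$, $D=d/dt$ and $v=z^{-p}(\epsilon^{-1}+y(t))$. Then (\ref{red}) becomes
\begin{equation}\label{sing}
P_\epsilon(D)y=(-p)_N-\epsilon\tilde Q(y),\qquad P_\epsilon(\kappa)=2q(-p,\kappa-p)-\epsilon(\kappa-p)_N,
\end{equation}
where $\tilde Q$ is a fixed quadratic form in $y,\dots,D^My$. The polynomial $P_0$ has degree $M$. Hence
$$P_\epsilon(\kappa)=\tilde P_\epsilon(\kappa)\prod_{j=1}^p(1-\kappa/\kappa_j),$$
where $\deg\tilde P_\epsilon=M$, $\tilde P_\epsilon\to P_0$ and $\kappa_j^p\sim2a_0/\epsilon$ as $\epsilon\to0$. Let $\epsilon\to0$ along a ray for which none of the limiting directions of the $\kappa_j$ is real.

On the segment $[0,2\pi i]$, integration from the appropriate end gives a right inverse of $1-D/\kappa_j$ with norm at most $|\kappa_j|/|\mathrm{Im}\,\kappa_j|$ on continuous functions. The Cauchy problem gives a uniformly bounded right inverse $C^0\to C^M$ of $\tilde P_\epsilon(D)$. By the contraction principle, (\ref{sing}) therefore has solutions on the segment that stay bounded in $C^M$.

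Since $v$ is single-valued, $y$ and its derivatives have equal values at the two ends. Integrate (\ref{sing}) over the segment and use $P_\epsilon(0)=-\epsilon(-p)_N$. This gives $(-p)_N=O(\epsilon)$, which is false.
\end{proof}

After multiplying $v$ by a constant we may thus assume that $z^{-p}$ solves (\ref{red}). If $\ell\geq p$, the corresponding $W$ contains a logarithm. Hence $\ell\leq p-1$.

\section{The resonance equation}

The variational equation along $z^{-p}$ is an Euler equation with indicial polynomial
$$R(s)=(s)_N-2q(-p,s).$$
Its solutions are single-valued, so the roots $s$ of $R$ are distinct integers. The numbers $r=s+p$ are the \emph{resonances}. Differentiating $z^{-p}$ shows that $-1$ is one of them. Moreover,
\begin{equation}\label{values}
R(-p)=-(-p)_N,\qquad R(0)=-2a_0(-p)_M\neq0 .
\end{equation}
So $0$ and $p$ are not resonances, and the product of all $|r|$ is $(N+p-1)!/(p-1)!$. Since $q(-p,s)=\sum_ka_k(-p)_{M-k}(s)_k$, the number $p$ and the resonances determine (\ref{red}).

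Introduce the polynomial
$$G(t)=\frac{2(-1)^p}{(p-1)!}\sum_{k=0}^Ma_kt^{k+p-1}(1-t)^{M-k+p-1}=\sum_jG_jt^j .$$
It satisfies $G(1-t)=G(t)$, vanishes to order exactly $p-1$ at $0$ and $1$, and has degree at most $N+p-2$. Euler's beta integral gives, for $r<p$,
\begin{equation}\label{rho}
\rho(r):=\frac{R(r-p)}{(r-p)_N}=1-\int_0^1t^{-r}G(t)\,dt=1-\sum_j\frac{G_j}{j+1-r}.
\end{equation}
As $\rho$ is a real rational function, $G$ is real.

Let $g$ be the number of nonzero coefficients of $G$. Then $\rho$ has $g$ simple poles and $\rho(\infty)=1$, so it has $g$ zeros. They are distinct resonances. None of them lies in $[p,p+N-1]$, because the roots of $R$ are simple. Let $n_-$, $n_0$, $n_+$ count the zeros in $(-\infty,-1]$, $[1,p-1]$, $[p+N,\infty)$. Then $n_-+n_0+n_+=g$, and $n_-$ is the number of negative resonances. By (\ref{rho}), each zero $r$ satisfies
\begin{equation}\label{mom}
\int_0^1t^{-r}G\,dt=1\quad\text{if }r<p,\qquad\quad
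-\int_1^\infty t^{-r}G\,dt=1\quad\text{if }r\geq p+N .
\end{equation}
Also $\int_0^1G\,dt=2$, since $\rho(0)=-1$.

\section{Counting the resonances}

We use Descartes' rule of signs and the Budan--Fourier theorem \cite[Part V]{ps}.

\begin{lemma}\label{sign}
Let $I$ be an open interval with endpoint $1$. Let $h\neq0$ be a real polynomial with $\sigma$ sign changes in $I$. Put $\varepsilon=1$ if $h>0$ in $I$ near $1$, and $\varepsilon=0$ otherwise. Let $f_0,\dots,f_{d-1}$ be real analytic on $I\cup\{1\}$. Suppose that, for each $j$, every nontrivial combination of $f_0,\dots,f_j$ has at most $j$ zeros there, counted with multiplicity. If $\int_If_ih\,dt=f_i(1)$ for all $i$, then $d\leq\sigma+\varepsilon$.
\end{lemma}

\begin{proof}
Otherwise some nontrivial combination $f$ of $f_0,\dots,f_{\sigma+\varepsilon}$ vanishes at the sign changes of $h$, and also at $1$ if $\varepsilon=1$. These zeros are simple and there are no others, so we may assume $fh\geq0$ on $I$. Then $\int_Ifh\,dt>0$, while $f(1)\leq0$ for either value of $\varepsilon$.
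\end{proof}

By symmetry $G$ has an even number $2\nu$ of sign changes in $(0,1)$. Let it have $\sigma_+$ sign changes in $(1,\infty)$. Apply Lemma \ref{sign} to (\ref{mom}), with $h=G$ on $(0,1)$ and $h=-G$ on $(1,\infty)$, and denote the two values of $\varepsilon$ by $\varepsilon_-$ and $\varepsilon_+$. Together with Descartes' rule for $G$, this gives
$$n_-+n_0\leq2\nu+\varepsilon_-,\qquad n_+\leq\sigma_++\varepsilon_+,\qquad 2\nu+\sigma_++(p-1)\leq g-1 .$$
Adding these inequalities yields $p\leq\varepsilon_-+\varepsilon_+\leq2$. (The bound $p\leq2$ is known \cite{sob04}.) If $p=1$, then $G(1)\neq0$ and $\varepsilon_-+\varepsilon_+=1$. So $p=\varepsilon_-+\varepsilon_+$ in both cases, and all three inequalities are equalities. In particular,
\begin{equation}\label{count}
n_-+n_0=2\nu+\varepsilon_-,\qquad n_0\leq1,\qquad n_0=1\ \Longrightarrow\ p=2,\ \varepsilon_-=1 .
\end{equation}

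The symmetry of $G$ lets us test it on $(1/2,1)$, where it has only $\nu$ sign changes. For this we need the following fact, a form of the positivity of binomial determinants \cite{gv}. Put $f_\lambda(t)=t^\lambda+(1-t)^\lambda$.

\begin{lemma}\label{cheb}
Let $\mu_0<\dots<\mu_j$ be integers with $\mu_i\geq2i$. A nontrivial real combination of $f_{\mu_0},\dots,f_{\mu_j}$ has at most $j$ zeros in $(1/2,\infty)$, counted with multiplicity.
\end{lemma}

\begin{proof}
With $\tau=2t-1$ the combination equals $\Phi(\tau)=F(1+\tau)+F(1-\tau)$, where $F(x)=\sum c_ix^{\mu_i}$. We may assume $c_j\neq0$. The number $V(x)$ of sign changes in the sequence $F(x),F'(x),F''(x),\dots$ is nonincreasing in $x$, and $V(0)\leq j$.

Suppose that $\Phi\equiv0$. Then the nonzero polynomials $F^{(2i)}$, $0\leq i\leq j$, all vanish at $1$. So $F^{(2i)}F^{(2i+1)}<0$ just to the left of $1$, and $V\geq j+1$ there, which is impossible.

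Hence $\Phi\not\equiv0$. Its coefficients are positive multiples of a subsequence of $F(1),F'(1),\dots$, so they have at most $V(1)\leq j$ sign changes. Descartes' rule finishes the proof.
\end{proof}

\begin{lemma}\label{minus2}
If $n_-\geq2$, then $-2$ is a resonance.
\end{lemma}

\begin{proof}
For an integer $\lambda\geq0$, the equality
$$\int_{1/2}^1f_\lambda G\,dt=f_\lambda(1)$$
holds exactly when $\lambda=0$ or $-\lambda$ is a resonance. Suppose that $-2$ is not a resonance. Since $2f_3=3f_2-\frac12f_0$, neither is $-3$. So the nontrivial negative resonances are $-\lambda_i$, $1\leq i\leq n_--1$, with $\lambda_i$ increasing and $\lambda_i\geq i+3$.

Put $d=\min(n_-,\lfloor n_-/2\rfloor+2)$, $\mu_0=0$, and $\mu_i=\lambda_{n_--d+i}$ for $1\leq i<d$. Since $2d\leq n_-+4$, we have $\mu_i\geq n_--d+i+3\geq2i$. Lemmas \ref{sign} and \ref{cheb} on $(1/2,1)$, with (\ref{count}), give
$$d\leq\nu+\varepsilon_-=\tfrac12(n_-+n_0+\varepsilon_-)\leq\tfrac12n_-+1 .$$
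This forces $d=n_-=2$ and $n_0=\varepsilon_-=\nu=1$.

In this case $r=1$ is a zero of $\rho$. With $u=t(1-t)$, symmetry and (\ref{mom}) give $\int_0^1u^{-1}G\,dt=2$. Moreover there is $u_0\in(0,1/4)$ such that $G\geq0$ where $u<u_0$ and $G\leq0$ where $u>u_0$. Therefore
$$0<\int_0^1\bigl(u^{-1}-u_0^{-1}\bigr)G\,dt=2-2u_0^{-1}<0,$$
a contradiction.
\end{proof}

\section{Solving the resonance equation with nontrivial negative resonances}

Let $n_-\geq2$, so that $-2$ is a resonance. Musette and Conte \cite{mc} found logarithms in Bureau's fourth-order equation by linearizing along a rational solution with a pole of higher order. We apply their idea in all orders at once.

Put $T(s)=q(-p-1,s)$, a polynomial of degree $M$. Differentiating $Q(z^{-p},z^s)$ with respect to $z$ gives
\begin{equation}\label{T}
2p\,T(s)=(s-N)R(s)-sR(s-1).
\end{equation}
Since $R(-p-1)=R(-p-2)=0$, we get $T(-p-1)=0$. Hence $z^{-p}+z^{-p-1}$ solves (\ref{red}).

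The variational equation along this solution has a regular singular point at infinity, whose exponents are the roots of $R$. Its solutions are single-valued. So for each root $s'$ it has a solution $\sum_{s\leq s'}y_sz^s$ with $y_{s'}=1$, and
$$R(s)y_s=2T(s+1)y_{s+1}.$$
If $s''<s'$ is the next root, this recurrence can pass $s=s''$ only if $T$ vanishes at an integer in $(s'',s']$. Thus $T$ has at least $N-1$ roots. As $\deg T=N-p$, we conclude that $p=1$.

Suppose that $R$ has a positive root, and let $s'$ be the least one. By (\ref{values}) the preceding root is $-2$. So there is an integer $s\in[-1,s']$ with
\begin{equation}\label{RR}
(s-N)R(s)=sR(s-1).
\end{equation}
There are three cases.
\begin{itemize}
\item If $s=-1$ or $s=0$, then (\ref{RR}) gives $R(s)=0$, contrary to (\ref{values}).
\item If $1\leq s\leq N$, then $R(s-1)\neq0$. Also $R(s)R(s-1)\geq0$, because all roots are integers. So (\ref{RR}) multiplied by $R(s-1)$ has a nonpositive left side and a positive right side.
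\item Let $s>N$. In $R(s)/R(s-1)=\prod_i(s-s_i)/(s-1-s_i)$ the factors with a positive root $s_i$ lie in $[0,1)$. The other $s_i$ are at most $N-1$ distinct integers not exceeding $-2$. Hence $R(s)/R(s-1)\leq(s+N)/(s+1)<s/(s-N)$, contrary to (\ref{RR}).
\end{itemize}
So all resonances are negative. Their absolute values are distinct and have product $N!$, so they are $-1,\dots,-N$. The sign in (\ref{values}) shows that $N$ is odd. Since $p=1$, we have $\ell=0$ and $N=n$.

It remains to identify the equation. Write $C_n$ in the form (\ref{red}), so that $m=n-1$ and
$$a_j\,j!\,(m-j)!=\frac{n!}2(-1)^{j+1}\binom{n+1}{j+1}.$$
For $X=1/(z-x)$ and $Y=1/(z-x')$ the binomial theorem gives
\begin{equation}\label{umbral}
\tfrac12\bigl(X^{(n)}+Y^{(n)}\bigr)-Q(X,Y)=-\frac{n!}2(X-Y)^{n+1}.
\end{equation}
The expansion of the right side in $x,x'$ begins in degree $n+1$. So $1/z$ solves $C_n$, and for this equation
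\begin{equation}\label{qzero}
\begin{gathered}
R(s)=(s+2)(s+3)\cdots(s+n+1),\\
q(-1-\lambda,-1-\mu)=0\qquad(\lambda,\mu\geq1,\ \lambda+\mu\leq n).
\end{gathered}
\end{equation}
The resonances of $C_n$ are thus $-1,\dots,-n$, and (\ref{red}) is $C_n$.

\section{Solving the resonance equation without nontrivial negative resonances}

Let $n_-=1$. By parity in (\ref{count}) we have $n_0=0$, so all resonances except $-1$ exceed $p$. From here the calculation is essentially that of \cite{sob}.

If $p=1$, we have $N-1$ distinct integers greater than $1$ with product $N!$. They are $2,\dots,N$, the resonances of $v^{(N)}=-(v^2)^{(N-1)}$.

If $p=2$, the positive resonances are $i+2+\delta_i$, $1\leq i\leq N-1$, with $0\leq\delta_1\leq\delta_2\leq\cdots$. Since $R(s)-(s)_N$ has degree $N-2$, the roots of $R$ have sum $\binom N2$, and so $\sum\delta_i=3$. The product of the positive resonances is $(N+1)!$, which is twice its value for $\delta_i\equiv0$. The nonzero $\delta_i$ are $(3)$, $(1,2)$ or $(1,1,1)$, and these give respectively
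$$\frac{N+4}{N+1}=2,\qquad\frac{N+3}{N}=2,\qquad\frac{N+2}{N-1}=2 .$$
Hence $N=2,3,4$. The resulting polynomials $R(s)=(s+3)(s-4)(s-2)_{N-2}$ belong to $v^{(N)}=6(v^2)^{(N-2)}$. Here $\ell=0$ or $\ell=1$.

\section{The classification}

At every point of $U\setminus S$ the vector of leading coefficients is proportional to one of finitely many constant vectors. By continuity it is a holomorphic multiple of a single one. We have proved the following.

\begin{theorem}\label{thLead}
Suppose that (\ref{main}) has the Painlev\'e property. After multiplying $w$ by a function holomorphic and nonzero on $U\setminus S$, its leading terms form one of the equations
$$\begin{array}{rll}
\mathrm{(I)}&w^{(n)}=-(w^2)^{(n-1)},&n\geq2;\\
\mathrm{(II)}&w^{(n)}=6(w^2)^{(n-2)},&n=2,3,4;\\
\mathrm{(III)}&w^{(n)}=-6(w'^2)^{(n-3)},&n=3,4,5;\\
\mathrm{(IV)}&C_n,&n\geq3\text{ odd}.
\end{array}$$
\end{theorem}

Cases (I)--(III) are the seven classes of \cite{sob}.

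\section{Necessary and sufficient conditions}

From now on the leading terms are normalized as in Theorem \ref{thLead}, and $\zeta=z-z_0$. When $B=1$ we give $w^{(j)}$ the weight $j+1$, so that the nonleading terms have weight at most $n$.

\subsection*{Cases (I)--(III)}

We quote the classical results for four classes of low order. Case (II) with $n=2,3,4$ is, respectively, the class of the first Painlev\'e equation \cite[Chapter XIV]{ince}, Chazy's class XIII \cite{chazy,cosChazy}, and the class F-I \cite{cosP2}. Case (III) with $n=3$ is Chazy's class I \cite{chazy,cosChazy,cosSc}. The equations of these classes that have the Painlev\'e property are listed there and solved by Painlev\'e transcendents, elliptic functions and their degenerations. Their solutions are meromorphic away from the fixed singularities. In Chazy's class I the fixed singularities do not depend on a holomorphic free term $c(z)$.

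\begin{theorem}\label{thStrong}
In cases (I)--(III) the Painlev\'e property implies the strong Painlev\'e property. In case (I) it holds if and only if, for some function $\beta$, the substitution $u=w'+w^2+\beta(z)w$ makes the equation linear in $u$.
\end{theorem}

The reductions used below are those of Theorem 3 and Lemma 1 of \cite{sob}. We derive them from Lemma \ref{test} alone.

\begin{proof}
Only case (I) and case (III) with $n=4,5$ need proof. By Lemma \ref{test}, at each $z_0$ there are formal solutions
$$w=\zeta^{-1}+w_1+w_2\zeta+w_3\zeta^2+\cdots$$
in which $w_r$ is arbitrary for every positive resonance $r$.

\emph{Case (I).} Here $w_1=w_1(z_0)$ is a holomorphic function, and $w_2,\dots,w_n$ are arbitrary. Put $u=w'+w^2-2w_1(z)w$. This series has no polar part. For $j\geq2$ its coefficient at $\zeta^{j-2}$ is $(j+1)w_j$ plus terms involving only earlier coefficients. So $u(z_0),\dots,u^{(n-2)}(z_0)$ are arbitrary.

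Eliminating the derivatives of $w$ turns the equation into
$$u^{(n-1)}=P(z,w,u,\dots,u^{(n-2)}),$$
with $P$ polynomial in all arguments but $z$. If $P$ involved $w$, we could choose the data so that its top coefficient in $w$ is nonzero at $z_0$. The right side would then have a pole, and the left side would not. So $P$ does not involve $w$. If $P$ had degree $e\geq2$ in $u$ and its derivatives, the original equation would have degree $2e>2$. Hence the equation for $u$ is linear. Conversely, if it is linear, then $w$ solves a Riccati equation with holomorphic coefficients and is meromorphic.

\emph{Case (III), $n=4,5$.} Now $w_1$ is arbitrary. It does not enter the leading terms, and its square first affects $w_{n+1}$. So $w_2$ and $w_3$ are affine functions of $w_1$. With $\omega=w'+w^2$ we have, up to power series in $\zeta$,
$$w'''+6w'^2\equiv-12w_2\zeta^{-2}-24w_3\zeta^{-1},$$
$$\omega'\equiv-2w_1\zeta^{-2},\qquad w'\equiv-\zeta^{-2},\qquad\omega\equiv2w_1\zeta^{-1},\qquad w\equiv\zeta^{-1}.$$
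We can therefore choose holomorphic $K_1,K_2$, and then $K_3,K_4$, such that
\begin{equation}\label{chazyI}
u=w'''+6w'^2+K_1\omega'+K_2w'+K_3\omega+K_4w
\end{equation}
has no polar part for any of the formal solutions.

Write the equation as $u^{(n-3)}+\sum_{j<n-3}L_j(z)u^{(j)}+H=0$, choosing the $L_j$ so that $H$ has no linear terms in $w'''$ or $w^{(4)}$. Then $H$ has no polar part on the formal solutions. Its nonconstant monomials, grouped by weight $e=5,4,3,2,1$, lie among
$$\{ww''',\,w'w''\},\quad\{ww'',\,w'^2\},\quad\{ww',\,w''\},\quad\{w^2,\,w'\},\quad\{w\}.$$
Let $e$ be the highest weight present. If $e\geq2$, a term $w_1\zeta^{1-e}$ comes only from $ww^{(e-2)}$, so this monomial is absent. The remaining monomial of weight $e$ then gives an uncancelled pole of order $e$, as does $w$ when $e=1$. Hence $H$ depends on $z$ only.

So $u$ satisfies a linear equation. For each of its solutions $u(z)$, equation (\ref{chazyI}) belongs to Chazy's class I. It inherits the Painlev\'e property, since its solutions solve (\ref{main}). By the quoted result they are meromorphic.
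\end{proof}

\subsection*{Case (IV)}

Here $Q,q,R$ refer to $C_n$, and $m=n-1$. There are no positive resonances, so at each $z_0$ there is exactly one formal solution
$$\zeta^{-1}+\beta_0(z_0)+\beta_1(z_0)\zeta+\cdots .$$
Consider the substitution
\begin{equation}\label{gauge}
w(z)=\phi'(z)\,\tilde w(\phi(z))+\beta_0(z)-\frac{\phi''(z)}{2\phi'(z)},\qquad\{\phi,z\}=6(\beta_0'-\beta_1),
\end{equation}
where $\{\phi,z\}$ is the Schwarzian derivative. It preserves the form (\ref{main}) and the leading terms. The expansion of $\phi'(z)/(\phi(z)-\phi(z_0))$ shows that the equation for $\tilde w$ has $\beta_0\equiv\beta_1\equiv0$.

\begin{theorem}\label{thRigid}
In case (IV) the equation has the Painlev\'e property if and only if (\ref{gauge}) transforms it into $C_n$ and $C_n$ has the Painlev\'e property.
\end{theorem}

\begin{proof}
On a simply connected domain $\phi$ is meromorphic. A closed path can be moved slightly to avoid the poles of $\phi$, and its image is then a closed path in $\mathbb C$. This proves sufficiency.

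Conversely, let the equation have the Painlev\'e property. Then so does $C_n$, by Lemma \ref{test}. We may assume $\beta_0\equiv\beta_1\equiv0$ and must show that there are no nonleading terms. Suppose that there are, and let $n+1-k$ be their highest weight, $1\leq k\leq n+1$. At a generic $z_0$, equation (\ref{scaled}) reads
$$W^{(n)}=Q(W,W)+\alpha^kF(W)+O(\alpha^{k+1}),$$
where $F\neq0$ has constant coefficients, weight $n+1-k$ and degree at most two.

\emph{Step 1: the first perturbation.} By (\ref{qzero}), $C_n$ has the formal solution
$$W=\sum_{\lambda\geq0}x_\lambda Z^{-1-\lambda},\qquad x_0=1,$$
with arbitrary $x_1,\dots,x_n$. Give $x_\lambda$ the weight $\lambda$. The later coefficients are polynomials in $x_1,\dots,x_n$ of the corresponding weights, and $x_{n+1}$ has degree at most two.

Apply Lemma \ref{test} with the parameters $\alpha,x_1,\dots,x_n$. It shows that the equation
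$$Ly:=y^{(n)}-2Q(W,y)=F(W)$$
has a formal solution $y=\sum_{d\geq0}y_dZ^{k-1-d}$, where $y_d$ is a polynomial of weight $d$. Writing $F(W)=\sum F_dZ^{k-n-1-d}$, we have
\begin{equation}\label{rec}
R(k-1-d)\,y_d=2\sum_{\lambda=1}^dq(-1-\lambda,\,k-1-d+\lambda)\,x_\lambda y_{d-\lambda}+F_d .
\end{equation}
The factor on the left is nonzero for $d\leq k$ and zero for $d=k+1$. By (\ref{T}),
$$2q(-2,s)=-n(n+1)(s+2)\cdots(s+n)\neq0\qquad\text{for }s\geq-1 .$$

If $k=n+1$, then $F$ is a nonzero constant. Take $W=Z^{-1}+Z^{-2}$. Then (\ref{rec}) gives successively $y_0,\dots,y_k\neq0$, and it fails at $d=k+1$. Hence $k\leq n$.

\emph{Step 2: the coefficients $y_0,\dots,y_k$.} Suppose that their largest degree in $x_1,\dots,x_n$ is $e\geq2$, first attained by $y_d$. In equation (\ref{rec}) with index $d+1\leq n+1$, the term with $\lambda=1$ has degree $e+1$, and every other term has degree at most $e$. This is impossible. So $y_d$ is a constant multiple of $x_d$ for $d\leq k$.

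To find the constants, take $W=1/(Z-h)$, that is, $x_\lambda=h^\lambda$. By translation invariance $y_0(Z-h)^{k-1}$ solves $Ly=F(W)$, and (\ref{rec}) determines $y_0,\dots,y_k$ uniquely. Therefore, for general $W$,
$$y=y_++O(Z^{-2}),\qquad y_+=y_0\sum_{d=0}^{k-1}(-1)^d\binom{k-1}dx_dZ^{k-1-d}.$$
By (\ref{qzero}), $L$ maps series that are $O(Z^{-2})$ to series that are $O(Z^{-2n-2})$. Also $y_+^{(n)}=0$. Hence
\begin{equation}\label{vanish}
F(W)+2Q(W,y_+)=O(Z^{-2n-2}).
\end{equation}

\emph{Step 3: a divisibility condition.} Let $X=1/(Z-x)$ and $Y=1/(Z-x')$. Let $\langle\cdot\rangle$ denote the operation of expanding in $x,x'$ and replacing $x^\lambda x'^\mu$ by $x_\lambda x_\mu$. Then $W=\langle X\rangle=\langle Y\rangle$ and $y_+=y_0\langle Y^{1-k}\rangle$. Further, $F(W)=\langle\hat F(X,Y)\rangle$, where $\hat F\neq0$ is a symmetric homogeneous polynomial of degree $n+1-k$. Finally,
$$\Theta(X,Y):=Q(X,Y^{1-k})=\sum_{j=0}^{k-1}\theta_jX^{n-j}Y^{j+1-k},$$
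where $\theta_j=(-1)^ja_j(m-j)!\,(k-1)_j<0$.

The left side of (\ref{vanish}) is thus $\langle\Omega\rangle$, with
$$\Omega=\hat F(X,Y)+y_0\bigl(\Theta(X,Y)+\Theta(Y,X)\bigr).$$
The function $\Omega$ is symmetric, and the monomials $x_\lambda x_\mu$ with $\lambda\leq\mu$ and $\lambda+\mu\leq n$ are linearly independent. So (\ref{vanish}) shows that the expansion of $\Omega$ in $x,x'$ has no terms of degree at most $n$. Setting $Z=1$ and $x=0$ we obtain
$$Y^{k-1}\Omega(1,Y)=(1-Y)^{n+1}\pi(Y),\qquad\pi(Y)=\sum_{j=0}^{k-2}\pi_jY^j .$$
The symmetry of $\Omega$ gives $\pi_j=\pi_{k-2-j}$. The coefficient of $Y^j$ on the left is $y_0\theta_j$ for $j\leq k-2$. Hence
$$\pi_j=y_0\sum_{i=0}^j\binom{n+j-i}n\theta_i .$$
If $k\geq3$, the equality $\pi_{k-2}=\pi_0$ forces $y_0=0$, because all $\theta_i$ are negative. If $k\leq2$, then $y_0=\beta_{k-1}(z_0)=0$. In both cases $\pi=0$, so $\Omega=0$ and $\hat F=0$. This contradiction proves the theorem.
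\end{proof}

The last lemma separates case (IV) from the others.

\begin{lemma}\label{noniso}
In every disc, $C_n$ has a solution that does not extend holomorphically to the disc with a discrete set removed.
\end{lemma}

\begin{proof}
The sum $\sum a_j$ is a nonzero multiple of the coefficient of $x^{m}$ in $(1-x^2)^n$, so it is nonzero. Thus $q(s,s)$ has degree $m$. It vanishes at $0,\dots,m/2-1$, and by (\ref{qzero}) at $-2,\dots,-1-m/2$. So it has no other roots.

Suppose that a solution has an isolated essential singularity at $z_0$, or at infinity, where we put $\zeta=z$. The Wiman--Valiron theorem \cite{val} gives a sequence of points along which
$$w^{(j)}/w\sim(\kappa/\zeta)^j\quad(j\leq n),\qquad|\kappa|\to\infty,\qquad|\zeta w/\kappa|\to\infty .$$
Along it $Q(w,w)\sim(\sum a_j)(\kappa/\zeta)^mw^2$ dominates $w^{(n)}$, which is impossible. In particular an entire solution is a polynomial. Its degree is a root of $q(s,s)$, hence less than $m/2$.

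Now let $w$ have a pole of order $\lambda+1$ at $z_0$. If $\lambda=0$, then $w=1/\zeta$, as there are no positive resonances. If $\lambda\geq1$, then $q(-1-\lambda,-1-\lambda)=0$, so $\lambda\leq m/2$. Let $w_0$ be $1/\zeta$ plus the terms of $w$ of degree at most $-2$. By (\ref{qzero}) it is a solution. If $w-w_0$ began with a term of degree $s\geq-1$, we would have $q(-1-\lambda,s)=0$. But for $s\geq0$ this number is a nonzero sum of terms of one sign, and for $s=-1$ it equals $\frac12(-1-\lambda)_n\neq0$. So $w=w_0$.

None of these polynomial or rational solutions, apart from $w=0$, has a zero of order greater than $m/2$. Take a solution with a zero of order $m$. Its Taylor series there has a finite radius of convergence, and no singular point on the circle of convergence is a pole or an isolated essential singularity. By scaling and translation we can put this circle inside any given disc.
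\end{proof}

Theorems \ref{thLead}--\ref{thRigid} and Lemma \ref{noniso} give the main result.

\begin{theorem}\label{thMain}
Equation (\ref{main}) has the Painlev\'e property if and only if one of the following two mutually exclusive statements holds.
\begin{enumerate}
\item It has the strong Painlev\'e property. In this case it belongs to one of the seven classes (I)--(III).
\item Its order $n$ is odd, $C_n$ has the Painlev\'e property, and a substitution $w=A(z)\tilde w(\phi(z))+\beta(z)$ transforms it locally into $C_n$, as in Theorem \ref{thRigid}.
\end{enumerate}
\end{theorem}

\begin{corollary}
For even $n$ the Painlev\'e property of (\ref{main}) is equivalent to the strong one. For even $n\geq6$ it holds if and only if a substitution $u=w'+A(z)w^2+\beta(z)w$ makes the equation linear.
\end{corollary}

\begin{corollary}
Let $n$ be arbitrary. Suppose that, in every simply connected $V\subset U\setminus S$, each solution of (\ref{main}) extends holomorphically to $V$ with a discrete set removed. Then the equation has the strong Painlev\'e property.
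\end{corollary}

\section*{Conclusions}

For equations of second degree, allowing movable singularities other than poles adds nothing in even order. In odd order it adds at most the transforms of the single equation $C_n$. For $n=3$ these do occur, since Chazy's equation has single-valued solutions \cite{chazy}.

We have not decided whether $C_5,C_7,\dots$ have the Painlev\'e property, and by Theorem \ref{thMain} this is all that remains of the classification. The expansion of their solutions about $1/z$ contains $n$ arbitrary constants and no logarithms. Their only solutions with poles are rational functions with a single pole. A decision therefore seems to require a global argument.

\end{document}
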